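# Polyharmonic extensions with general weights, and the operators they produce

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cora and Musina realized $(-\Delta)^s$, for non-integer $s<n/2$, as the boundary operator of a polyharmonic energy with a particular power weight. We prove the corresponding theorem for general weights and all orders. We give a necessary and sufficient condition for traces to exist, and compute the trace space from the weight. When measures are admitted as coefficients, the boundary symbols of order $k$ are exactly the reciprocals of the functions $\int(\lambda+t)^{-k}d\sigma(t)$ with $\sigma\ge0$. The Dirichlet-to-Neumann formula extends to sectorial operators of angle less than $\pi/k$ on Banach spaces, and this angle cannot be increased.

## 1. Known results and what is new

For a weight $w=w(y)$ on $\mathbb R^{n+1}_+$, put $\Delta_w=w^{-1}\operatorname{div}(w\nabla)$. Let $\nabla_w^k=\Delta_w^{k/2}$ for even $k$, and $\nabla_w^k=\nabla\Delta_w^{(k-1)/2}$ for odd $k$. We study the energy
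$$\iint_{\mathbb R^{n+1}_+}w\,|\nabla_w^kU|^2\,dx\,dy. \tag{1}$$

Following Caffarelli and Silvestre [CS], Cora and Musina [CM, Theorem 1.2] treat
$$s\in(0,n/2)\setminus\mathbb N,\qquad k=\lfloor s\rfloor+1,\qquad w=y^{2(k-s)-1}. \tag{2}$$
They show that the trace space is $\dot H^s(\mathbb R^n)$. The Poisson extension minimizes (1) and is a multiple of the adjoint of the trace. Its highest conormal derivative is a multiple of $(-\Delta)^s$. Related sharp trace inequalities are due to Case [Ca].

The best results known to me in this direction are the following.

* Musina and Nazarov [MN] allow every non-integer $s>0$ and replace $-\Delta$ by a positive self-adjoint operator. They keep $k$ and $w$ as in (2).
* Biswas and Stinga [BS], with the same $k$ and $w$, treat boundedly invertible generators of bounded semigroups on Banach spaces. They characterize the domain of the fractional power by the existence of the conormal limit. For powers below one, sectorial operators are treated by Meichsner and Seifert [MS].
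* Kwaśnicki and Mucha [KM] allow general coefficients, for $k=1$. By Krein's theory of strings they obtain exactly the complete Bernstein functions of $-\Delta$. These operators have order at most two.

Lee [Le] obtains further operators from power weights by renormalizing a divergent energy, and notes that the existing higher-order problems exclude integer $s$.

**New results.** We treat general coefficients and general $k$ together. Our standing assumptions on a weight are
$$w\in L^1_{\rm loc}[0,\infty),\quad \frac1w\in L^1_{\rm loc}(0,\infty),\quad M_w(y):=\int_0^y\frac1{w(\eta)}\int_0^\eta w(\zeta)\,d\zeta\,d\eta<\infty. \tag{3}$$

1. Traces exist exactly when $\int_0^1M_w^{k-1}w^{-1}dy<\infty$. The variational and Dirichlet-to-Neumann assertions of [CM] then hold for an operator $\psi(-\Delta)$, where
$$\frac1{\psi(\lambda)}\asymp\int_{\{M_w<1/\lambda\}}M_w(y)^{k-1}\frac{dy}{w(y)}$$
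with constants depending only on $k$ (Theorem A).
2. We determine all the symbols $\psi$ that occur for each $k$ (Theorem B).
3. We prove the Dirichlet-to-Neumann formula, with its exact domain, for sectorial operators on Banach spaces. No invertibility is assumed (Theorem C).
4. For power weights, the results cover every $s>0$, including integers, every $k>s$ and every dimension (Corollary D). In this case Theorem C holds for every sectoriality angle.

The main external tools are Kotani's spectral theory of singular strings [Ko] and the functional calculus of Batty, Gomilko and Tomilov [BGT]. The Taylor expansions and Hölder estimates in [CM] are specific to power weights and are not considered here.

## 2. Setting and statements

### Strings

A *string* is a nondecreasing right-continuous function $m:\mathbb R\to[0,\infty]$ such that
$$a:=\inf\{m>0\}<\ell:=\sup\{m<\infty\},\qquad M(r):=\int_{-\infty}^r m(\rho)\,d\rho<\infty\quad(r<\ell).$$
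We allow $a=-\infty$ and $\ell=\infty$. The string has *no boundary mass* if $m(a+)=0$. Derivatives in $r$ are right derivatives.

Let $A=-\frac{d}{dm}\frac{d}{dr}$ be the self-adjoint operator in $L^2(dm)=L^2((-\infty,\ell),dm)$ given by the form $\int|f'|^2dr$. The condition at $a$ is the free (Neumann) one, and $f(\ell-)=0$ if $\ell<\infty$. For $\lambda>0$ set
$$D_k=\operatorname{Dom}A^{k/2},\qquad (f,v)_{k,\lambda}=\big((A+\lambda)^{k/2}f,(A+\lambda)^{k/2}v\big).$$
Elements of $D_1$ are represented by continuous functions that are affine on the gaps of $\operatorname{supp}dm$.

A weight satisfying (3) gives a string with no boundary mass through
$$r=\int_1^y\frac{d\eta}{w(\eta)},\qquad dm=w\,dy.$$
Then $M=M_w$, $\partial_r=w\partial_y$ and $A=-w^{-1}\partial_y(w\partial_y)$. The limit $r\downarrow a$ means $y\downarrow0$.

We use the following facts from [Ko, §§2–4], where the sign of $\lambda$ is reversed.

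**(K1)** The solution of $\varphi(r,\lambda)=1+\lambda\int_{-\infty}^r(r-\rho)\varphi(\rho,\lambda)\,dm(\rho)$ satisfies
$$\varphi(r,\lambda)=\prod_i\Big(1+\frac\lambda{\mu_i(r)}\Big),\qquad\sum_i\frac1{\mu_i(r)}=M(r).$$
The $\mu_i(r)>0$ are the eigenvalues of the string cut at $r$, with a Dirichlet condition there. In particular $|\varphi|\le e^{|\lambda|M}$, and $\varphi\ge1+\lambda M$ for $\lambda>0$.

**(K2)** For $\lambda>0$, the function $g(r,\lambda)=\varphi(r,\lambda)\int_r^\ell\varphi(\rho,\lambda)^{-2}d\rho$ is positive and nonincreasing in $r$. It satisfies $dg'=\lambda g\,dm$ and $g\varphi'-g'\varphi=1$. The resolvent $R=(A+\lambda)^{-1}$ has kernel
$$Q(r,\rho)=\varphi(r\wedge\rho)\,g(r\vee\rho).$$
Thus $f(c)=(f,Q(\cdot,c))_{1,\lambda}$ for $f\in D_1$ and $c\in\operatorname{supp}dm$.

**(K3)** There is a nonzero *spectral measure* $\sigma$ on $[0,\infty)$ such that $\hat f(t)=\int f\varphi(\cdot,-t)\,dm$ defines a unitary map $L^2(dm)\to L^2(\sigma)$. It carries $A$ to multiplication by $t$. For $f\in D_1$ and $c\in\operatorname{supp}dm$, we have $f(c)=\int\hat f(t)\varphi(c,-t)\,d\sigma(t)$.

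**(K4)** Every nonzero positive measure on $[0,\infty)$ of polynomial growth is the spectral measure of a string. This string is unique up to translation.

We also let $R$ act, through its kernel, on nonnegative functions. Define
$$G_0=0,\quad G_1=g,\quad G_{j+1}=RG_j\ \ (j\ge1),\quad N_j=-\partial_rG_j,\quad h_j(\lambda)=G_j(a+,\lambda).$$
Lemma 1 shows that the last limit exists in $(0,\infty]$. The trace condition is
$$\int_a^cM(r)^{k-1}dr<\infty\quad\text{for some }c\in(a,\ell). \tag{$T_k$}$$
Under $(T_k)$, the function $h_k$ is finite by Lemma 2. We then put
$$\psi=\psi_k=1/h_k,\qquad F_j=\psi G_j\quad(0\le j\le k),$$
and call $\psi$ the *boundary symbol of order $k$*.

Given an operator $L$ and a vector $u$, set
$$U_j(r)=F_j(r,L)u,\qquad Eu=U_k,\qquad U_0=0.$$
The equation $(-\partial_m\partial_r+L)^kEu=0$ means the system
$$\partial_rU_j(r')-\partial_rU_j(r)=\int_{(r,r']}(LU_j-U_{j-1})\,dm\qquad(a<r<r'<\ell,\ 1\le j\le k). \tag{4}$$
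For a weight and $L=-\Delta$, it says that $U_{k-j}=(-\Delta_w)^jEu$ and $\Delta_w^kEu=0$.

### Hilbert spaces

Let $L\ge0$ be injective and self-adjoint on a separable Hilbert space $\mathcal H$. For a positive continuous function $\chi$ on $(0,\infty)$, let $\mathcal H_\chi$ be the completion of $\operatorname{Dom}\chi(L)^{1/2}$ in the norm $\|\chi(L)^{1/2}u\|$.

Put $\mathbb L=A\otimes I+I\otimes L$. Let $\mathcal X_k$ be the completion of $\operatorname{Dom}\mathbb L^{k/2}$ in the norm $\|\mathbb L^{k/2}V\|$. For a weight and $L=-\Delta$, the square of this norm is (1).

**Theorem A.** *Let $m$ be a string and $k\ge1$ an integer. Every $f\in D_k$ has a finite limit at $a$ if and only if $(T_k)$ holds. In that case:*

**(i)** *With $J(\lambda)=\int_{\{a<r<\ell:\ \lambda M(r)<1\}}M(r)^{k-1}dr$,*
$$\frac{e^{-2k}}{(k-1)!}\,J(\lambda)\le\frac1{\psi(\lambda)}\le k(1+2^{k+1})\,J(\lambda). \tag{5}$$

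**(ii)** *The trace $\operatorname{Tr}:\mathcal X_k\to\mathcal H_\psi$ has norm one. The map $E:\mathcal H_\psi\to\mathcal X_k$ is an isometry, $\operatorname{Tr}E=I$, and*
$$(Eu,V)_{\mathcal X_k}=\langle\psi(L)u,\operatorname{Tr}V\rangle\qquad(V\in\mathcal X_k). \tag{6}$$
*The extension $Eu$ is the unique minimizer of $\|V\|^2_{\mathcal X_k}$ subject to $\operatorname{Tr}V=u$. It is also the unique minimizer of $\frac12\|V\|^2_{\mathcal X_k}-\operatorname{Re}\langle\psi(L)u,\operatorname{Tr}V\rangle$ on $\mathcal X_k$.*

**(iii)** *For $u\in\mathcal H_\psi$, the system (4) holds in the spectral representation of $L$, and $Eu(r)\to u$ in $\mathcal H_\psi$ as $r\downarrow a$. If $(T_j)$ holds for some $j<k$, then $U_j(r)\to(\psi/\psi_j)(L)u$ in $\mathcal H_{\psi_j^2/\psi}$.*

**(iv)** *If there is no boundary mass, then, as $r\downarrow a$,*
$$-\partial_rU_1(r)\to\psi(L)u\ \text{ in }\mathcal H_{1/\psi},\qquad \partial_rU_j(r)\to0\ \text{ in }\mathcal H_{\lambda^{2j-2}/\psi}\quad(2\le j\le k).$$

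**Theorem B.** *A function $\psi:(0,\infty)\to(0,\infty)$ is the boundary symbol of order $k$ of a string if and only if*
$$\frac1{\psi(\lambda)}=\int_{[0,\infty)}\frac{d\sigma(t)}{(\lambda+t)^k} \tag{7}$$
*for some positive measure $\sigma$. The string is unique up to translation. It has no boundary mass if and only if $\psi(\lambda)=o(\lambda^k)$ at infinity. In particular:*

**(i)** *Every unbounded finite product $\prod f_i^{\alpha_i}$ of complete Bernstein functions, with $\alpha_i>0$ and $\sum\alpha_i\le k$, is a boundary symbol of order $k$.*

**(ii)** *For $0\le s_1<s_2$, the function $\lambda^{s_1}+\lambda^{s_2}$ is a boundary symbol of order $k$ if and only if $s_2\le k$ and $s_2-s_1\le1$.*

Part (i) includes $(1-\Delta)^s$, $(\sqrt{1-\Delta}-1)^s$ and $(-\Delta)^s\log^\alpha(1-\Delta)$ for all $s,\alpha>0$, with $k$ large enough. As in [KM], the measure $dm$ supplied by the theorem need not have a density.

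### Banach spaces

Let $\Sigma_\theta=\{\lambda\ne0:|\arg\lambda|<\theta\}$. Let $\mathcal A_\theta$ be the algebra of holomorphic functions on $\Sigma_\theta$ with finite norm
$$\|f\|_\theta=\sup_{\Sigma_\theta}|f|+\sup_{|\alpha|<\theta}\int_0^\infty|f'(\rho e^{i\alpha})|\,d\rho.$$
Let $L$ be a densely defined sectorial operator of angle $\omega<\theta<\pi$ on a complex Banach space $Y$. By [BGT, Theorem 1.2], there is a bounded unital algebra homomorphism $f\mapsto f(L)$ on $\mathcal A_\theta$. It sends $(z+\cdot)^{-1}$ to $(z+L)^{-1}$ for $z\in\Sigma_{\pi-\theta}$.

We define $\psi(L)$ by the usual regularization:
$$\psi(L)=(1+L)^{k+1}\psi_*(L),\qquad\psi_*(\lambda)=\psi(\lambda)(1+\lambda)^{-k-1},$$
with its natural domain. For $\psi=\lambda^s$ this is the usual fractional power.

**Theorem C.** *Let $m$ satisfy $(T_k)$ and have no boundary mass. Assume either that $k\ge2$ and $\omega<\pi/k$, or that $m$ comes from a power weight $y^b$ and $\omega<\pi$. Then the operators $F_k(r,L)$ are bounded uniformly in $r$. For every $u\in Y$:*

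**(i)** *The functions $U_j$ take values in $\operatorname{Dom}L$ and satisfy (4).*

**(ii)** *As $r\downarrow a$, we have $Eu(r)\to u$, and $(1+L)^{-k-1}\partial_rU_j(r)\to0$ for $2\le j\le k$.*

**(iii)** *The limit of $-\partial_rU_1(r)$ as $r\downarrow a$ exists in $Y$ if and only if $u\in\operatorname{Dom}\psi(L)$. It then equals $\psi(L)u$.*

*For general strings, $\pi/k$ cannot be replaced by a larger angle.*

The endpoint $\omega=\pi/k$ for general strings is not decided here. The operator $-\Delta$ has angle zero on $L^p(\mathbb R^n)$, $1\le p<\infty$, and on $C_0(\mathbb R^n)$. In particular, the Dirichlet and conormal limits are uniform for $u\in C_c^\infty(\mathbb R^n)$.

### Power weights

Write $\kappa_\alpha(\zeta)=\zeta^{\alpha/2}K_\alpha(\sqrt\zeta)$, where $K_\alpha$ is the modified Bessel function.

**Corollary D.** *Let $s>0$, let $k>s$ be an integer, and let $w=y^b$ with $b=2(k-s)-1$. Then $(T_k)$ holds, and*
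$$\psi(\lambda)=d_{s,k}\lambda^s,\qquad d_{s,k}=\frac{2^{b}(k-1)!\,\Gamma(k-s)}{\Gamma(s)},\qquad F_k=\frac{2^{1-s}}{\Gamma(s)}\kappa_s(y^2\lambda).$$
*For $L=-\Delta$ on $\mathbb R^n$, $n\ge1$, the functions $V\in C_c^\infty(\mathbb R^{n+1})$ that are even in $y$ are dense in $\mathcal X_k$. They satisfy the sharp inequality*
$$\iint_{\mathbb R^{n+1}_+}y^b|\nabla_w^kV|^2\ge d_{s,k}\int_{\mathbb R^n}|(-\Delta)^{s/2}V(\cdot,0)|^2.$$
*For every measurable weight comparable to $y^b$, the trace space is still $\dot H^s(\mathbb R^n)$.*

In the case (2), the density statement identifies $\mathcal X_k$ with the space of [CM], by even reflection. The constant $d_{s,k}$ is their $d_s$, and $F_k$ is the multiplier of their Poisson extension.

## 3. The iterated Green functions

In this section, primes denote right derivatives in $r$. Part (c) of the next lemma is the classical total positivity argument for Green kernels, in the tradition of Gantmacher–Krein and Karlin.

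**Lemma 1.** *Let $j\ge1$, $a<r<\ell$ and $\lambda>0$.*

**(a)** *The function $G_j$ is finite, positive and nonincreasing in $r$. Moreover,*
$$\int G_j\,dm\le\lambda^{-j},\qquad N_j(r)=\delta_{j1}+\int_{(-\infty,r]}(G_{j-1}-\lambda G_j)\,dm. \tag{8}$$
*Hence $0\le N_j\le\lambda^{1-j}$. If there is no boundary mass, then $N_j(r)\to\delta_{j1}$ as $r\downarrow a$.*

**(b)** *We have $\partial_\lambda G_j=-jG_{j+1}$ and $\partial_\lambda N_j=-jN_{j+1}$. Consequently $G_j(r,\cdot)$, $N_j(r,\cdot)$ and, for $r<r'$, $G_j(r,\cdot)-G_j(r',\cdot)$ are completely monotone.*

**(c)** *The ratio $G_{j+1}/G_j$ is nondecreasing in $r$.*

*Proof.* (a) As $r\to-\infty$, we have $g=O(|r|)$, $\varphi'\le\lambda m\varphi$ and $|r|m(r)\le2M(r/2)\to0$. Thus $g\varphi'\to0$, and the Wronskian identity gives $-g'\to1$. This proves the identity in (8) for $j=1$. Since $g'\le0$, it also gives $\int g\,dm\le1/\lambda$.

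For $c<\ell$, direct integration gives
$$\lambda R\mathbf 1_{(-\infty,c]}(r)=\begin{cases}1+\varphi(r)g'(c),&r\le c,\\ g(r)\varphi'(c),&r\ge c.\end{cases}$$
This function is nonincreasing and at most one. By the layer-cake formula and monotone convergence, $R$ preserves nonnegative nonincreasing functions, and $\lambda R1\le1$. Symmetry of $Q$ then gives $\int G_j\,dm\le\lambda^{-j}$. Since $Q(r,\rho)\le Q(r,r)$,
$$G_{j+1}(r)\le Q(r,r)\lambda^{-j}. \tag{9}$$

For $0\le v\in L^1(dm)$, we have $d(Rv)'=(\lambda Rv-v)\,dm$ and
$$(Rv)'(r)=g'(r)\int_{(-\infty,r]}\varphi v\,dm+\varphi'(r)\int_{(r,\ell)}gv\,dm.$$
Both terms tend to zero as $r\to-\infty$, the second being at most $\varphi'(r)g(r)\|v\|_1$. Taking $v=G_{j-1}$ proves (8) for $j\ge2$.

(b) Put $Q_j(\cdot,c)=R^{j-1}Q(\cdot,c)$. From now on, "$c\to a$" means that $c\to-\infty$ within $\operatorname{supp}dm$ if $a=-\infty$, and that $c=a$ otherwise.

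We have $Q(\rho,c)\le\varphi(c)g(\rho)$, and $Q(\rho,c)\to g(\rho)$ for $\rho\ge a$. By dominated convergence,
$$Q_j(r,c)\le\varphi(c)G_j(r),\qquad Q_j(r,c)\to G_j(r)\quad(c\to a). \tag{10}$$
For $|\tau|<\lambda$, the Neumann series in $D_1$ gives $Q(r,c;\lambda-\tau)=\sum_{j\ge0}\tau^jQ_{j+1}(r,c;\lambda)$. Using (9) and (10), we obtain
$$g(r,\lambda-\tau)=\sum_{j\ge0}\tau^jG_{j+1}(r,\lambda).$$
The uniform bounds $0\le N_{j+1}\le\lambda^{-j}$ permit termwise differentiation in $r$. This proves the two derivative formulas. Complete monotonicity follows from them and (a).

(c) The function $q=\varphi/g$ is nondecreasing, and
$$Q(r,\rho)=g(r)g(\rho)\min\{q(r),q(\rho)\}.$$
Thus $G_2/G_1=\int\min\{q(\cdot),q(\rho)\}g(\rho)^2dm(\rho)$ is nondecreasing. The same representation shows that
$$D:=Q(r,\rho)Q(r',\rho')-Q(r,\rho')Q(r',\rho)\ge0\qquad(r<r',\ \rho<\rho').$$
Put $Z_j(r,r')=G_j(r)G_{j+1}(r')-G_j(r')G_{j+1}(r)$. Symmetrization gives
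$$Z_{j+1}(r,r')=\iint_{\rho<\rho'}D\,Z_j(\rho,\rho')\,dm(\rho)\,dm(\rho').$$
By induction, $Z_j(r,r')\ge0$ whenever $r<r'$. ∎

The next estimate is close to those of [Ko, §3], from which we take the idea of using the product formula.

**Lemma 2.** *For every string, $h_k$ lies between the two bounds in (5), with infinite values allowed.*

*Proof. Lower bound.* Take $c\in(a,\ell)$ with $\lambda M(c)<1$. By (K1), $Q(r,\rho)\ge e^{-2}(c-r\vee\rho)$ for $r,\rho<c$. If $v\ge0$ is nonincreasing, it follows that
$$Rv(r)\ge e^{-2}\int_r^c\int_{(-\infty,\eta]}v\,dm\,d\eta\ge e^{-2}\int_r^cv(\eta)m(\eta)\,d\eta.$$
Starting from $g(r)\ge e^{-2}(c-r)$ and using $M'=m$, induction gives
$$G_j(r)\ge\frac{e^{-2j}}{(j-1)!}\int_r^c\big(M(\eta)-M(r)\big)^{j-1}d\eta.$$
Let $r\downarrow a$, and then take the supremum over $c$.

*Upper bound.* Assume $J(\lambda)<\infty$. Define $B_j(r)$ by
$$\sum_{j\ge0}B_j\tau^j=\varphi(r,\lambda-\tau)^{-2}=\varphi(r,\lambda)^{-2}\prod_i\Big(1-\frac\tau{\lambda+\mu_i(r)}\Big)^{-2}.$$
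The coefficients are nonnegative. Since $\sum_i(\lambda+\mu_i)^{-1}\le M$, they are bounded by those of $(1-\tau M)^{-2}$. Evaluating the series at $\tau=\lambda/2$ gives a second bound:
$$0\le B_j\le\min\big\{(j+1)M^j,\ (2/\lambda)^{j+2}M^{-2}\big\}. \tag{11}$$

If $\ell=\infty$, then $M$ grows at least linearly. Hence (11) permits differentiation in $\lambda$ under the integral defining $g$. By Lemma 1(b),
$$G_k(r)=\sum_{i=0}^{k-1}\frac{(-\partial_\lambda)^i\varphi(r,\lambda)}{i!}\int_r^\ell B_{k-1-i}(\eta)\,d\eta.$$
By (K1), $|\partial_\lambda^i\varphi|\le M^i\varphi$. Also $M(r)^iB_{k-1-i}(\eta)\le kM(\eta)^{k-1}$ for $\eta>r$, and the right side is integrable near $a$. By dominated convergence, the terms with $i\ge1$ vanish as $r\downarrow a$. Therefore
$$h_k=\int_a^\ell B_{k-1}\,d\eta.$$

The region $\lambda M<1$ contributes at most $kJ$. If $\lambda M(c)=1$ for some $c<\ell$, monotonicity of $M'=m$ gives
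$$\int_c^\ell M^{-2}d\eta\le\frac\lambda{m(c)},\qquad J\ge\frac1{m(c)}\int_a^cM^{k-1}M'\,d\eta=\frac{\lambda^{-k}}{k\,m(c)}.$$
By (11), the remaining region contributes at most $k2^{k+1}J$. ∎

**Lemma 3.** *The following are equivalent:*

1. *$(T_k)$ holds;*
2. *$h_k(\lambda)<\infty$;*
3. *every $f\in D_k$ has a finite limit $f(a+)$;*
4. *$S:=\int(\lambda+t)^{-k}d\sigma(t)<\infty$.*

*In that case $G_k\in D_k$, $\widehat{G_k}=(\lambda+t)^{-k}$, $h_k=S$, and*
$$f(a+)=(f,G_k)_{k,\lambda}=\int\hat f\,d\sigma\qquad(f\in D_k). \tag{12}$$

*Proof.* Lemma 2 gives the equivalence of 1 and 2.

For $c\in\operatorname{supp}dm$, the function $Q_k(\cdot,c)$ represents evaluation at $c$ in $(D_k,(\cdot,\cdot)_{k,\lambda})$. By (10), its squared norm is $Q_k(c,c)\le\varphi(c)h_k$.

Assume 2. As $c\to a$, these functions are bounded in $D_k$ and converge pointwise to $G_k$. Hence $G_k\in D_k$, and they converge weakly to it. Since elements of $D_k$ are affine on gaps, this proves 3 and the first equality in (12). If $\hat f$ has compact support, (K3) gives $f(a+)=\int\hat f\,d\sigma$. Thus $\widehat{G_k}=(\lambda+t)^{-k}$, which completes (12). Taking $f=G_k$ gives $h_k=S$, and hence 4.

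Assume 3. By uniform boundedness, $\|Q_k(\cdot,c)\|_{k,\lambda}\le C$ for $c\in\operatorname{supp}dm$ near $a$. Thus $Q_k(c',c)\le C^2$ for two such points. Letting $c\to a$ and then $c'\to a$ gives 2.

Finally, assume 4. Fix $c_0\in(a,\ell)$, and put $v=\mathbf 1_{(-\infty,c_0]}/m(c_0)$. Apply (K3) to $R^ke^{-\varepsilon A}v$. If $c\in\operatorname{supp}dm$ and $M(c)\le\varepsilon$, then $e^{-\varepsilon t}|\varphi(c,-t)|\le1$. Hence
$$\int Q_k(\cdot,c)\,e^{-\varepsilon A}v\,dm\le\int\frac{|\hat v|\,d\sigma}{(\lambda+t)^k}\le S^{1/2}(R^kv,v)^{1/2}.$$
The semigroup preserves positivity because the resolvents do. Apply Fatou's lemma as $c\to a$, and then along a sequence $\varepsilon\to0$. Since $R^kv\le\varphi(c_0)G_k$, we obtain
$$\int G_kv\,dm\le\Big(S\varphi(c_0)\int G_kv\,dm\Big)^{1/2}.$$
The integral is finite by (8). Therefore $G_k(c_0)\le\int G_kv\,dm\le S\varphi(c_0)$. Letting $c_0\downarrow a$ gives 2. ∎

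## 4. Proofs of Theorems A and B and Corollary D

**Proof of Theorem A.** The trace criterion and (i) follow from Lemmas 2 and 3.

By the spectral theorem, we may take $\mathcal H=L^2(\Omega,d\xi)$, with $L$ acting as multiplication by $\lambda=\lambda(\xi)>0$. Together with (K3), this identifies
$$\mathcal X_k=L^2\big((t+\lambda)^kd\sigma(t)\,d\xi\big),\qquad\mathcal H_\chi=L^2(\chi(\lambda)\,d\xi).$$
If $V\in\mathcal X_k$, then $V(\cdot,\xi)\in D_k$ for almost every $\xi$. By Lemma 3,
$$\operatorname{Tr}V(\xi):=V(a+,\xi)=\int\hat V(t,\xi)\,d\sigma(t),\qquad\widehat{Eu}(t,\xi)=\frac{\psi(\lambda)u(\xi)}{(t+\lambda)^k}.$$
Since $\int(t+\lambda)^{-k}d\sigma=1/\psi$, the Cauchy–Schwarz inequality gives $\|\operatorname{Tr}\|\le1$. Direct substitution shows that $E$ is an isometry, that $\operatorname{Tr}E=I$, and that (6) holds.

If $\operatorname{Tr}V=u$, then (6) gives $\|V\|^2=\|Eu\|^2+\|V-Eu\|^2$. The second functional in (ii) equals $\frac12\|V-Eu\|^2-\frac12\|Eu\|^2$. This proves (ii).

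The system (4) follows from (8). The squared norms of the differences in (iii) and (iv) are, respectively,
$$\int|\psi_jG_j(r,\lambda)-1|^2\,\psi|u|^2d\xi,\qquad\int|\lambda^{j-1}N_j(r,\lambda)-\delta_{j1}|^2\,\psi|u|^2d\xi.$$
By Lemma 1(a), the first factor in each integrand is at most one and tends to zero. Dominated convergence finishes the proof. ∎

**Proof of Theorem B.** Lemma 3 shows that every boundary symbol has the form (7).

Conversely, (7) implies $\sigma([0,t])\le C(1+t)^k$. By (K4), $\sigma$ is the spectral measure of a string. By Lemma 3, this string satisfies $(T_k)$ and has symbol $\psi$.

The right side of (7) is the Laplace transform of $\tau^{k-1}\int e^{-\tau t}d\sigma(t)/(k-1)!$. Hence $\psi$ determines $\sigma$, and uniqueness follows from (K4).

For large $\lambda$, define $c_\lambda$ by $\lambda M(c_\lambda)=1$. Writing $dr=dM/m$ gives
$$\frac1{k\,m(c_\lambda)}\le\lambda^kJ(\lambda)\le\frac1{k\,m(a+)}.$$
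Since $c_\lambda\downarrow a$, (5) shows that $\psi=o(\lambda^k)$ exactly when $m(a+)=0$.

For the examples we use [SSV, Theorems 6.2 and 7.3]. A positive function $f$ is a complete Bernstein function if and only if it extends holomorphically to $\mathbb C\setminus(-\infty,0]$ with $0\le\arg f\le\pi$ in the upper half-plane. Equivalently,
$$1/f=c+\int_{[0,\infty)}(\lambda+t)^{-1}d\nu(t),\qquad c\ge0,\ \nu\ge0.$$
If $f$ is unbounded, then $c=0$. Feynman's formula states that
$$\prod_{i=1}^k(\lambda+t_i)^{-1}=\int\Big(\lambda+\sum_i\vartheta_it_i\Big)^{-k}d\vartheta,$$
where $d\vartheta$ is the uniform probability on the simplex. Integrating against $\nu^{\otimes k}$ shows that $f^k$ has the form (7). It therefore suffices that $\psi^{1/k}$ be an unbounded complete Bernstein function.

In (i), this follows by adding arguments.

In (ii), put $\delta=s_2-s_1$. If $\delta\le1$ and $s_2\le k$, then $\lambda^{s_1/k}(1+\lambda^\delta)^{1/k}$ has argument in $[0,s_2\pi/k]\subset[0,\pi]$ in the upper half-plane. This proves sufficiency.

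Conversely, (7) forces $\psi=O(\lambda^k)$, so $s_2\le k$. It also makes $1/\psi$ holomorphic in the slit plane. For $\delta>1$ this is impossible, because $1+\lambda^\delta$ vanishes at $e^{i\pi/\delta}$. ∎

**Proof of Corollary D.** We have $M_w=y^2/(2b+2)$, so $(T_k)$ reads $\int_0^1y^{2s-1}dy<\infty$. For a weight comparable to $y^b$, we have $M_w\asymp y^2$ and $J\asymp\lambda^{-s}$. This proves the last assertion.

Put $\gamma=k-s$ and $c_\gamma=2^{1-\gamma}/\Gamma(\gamma)$. Recall that
$$\kappa_\alpha'=-\tfrac12\kappa_{\alpha-1},\qquad\kappa_{-\alpha}(\zeta)=\zeta^{-\alpha}\kappa_\alpha(\zeta),\qquad\kappa_\alpha(0+)=2^{\alpha-1}\Gamma(\alpha)\quad(\alpha>0).$$
Bessel's equation and the normalization $N_1(0+)=1$ give
$$g=c_\gamma y^{2-2\gamma}\kappa_{\gamma-1}(y^2\lambda),\qquad N_1=c_\gamma\kappa_\gamma(y^2\lambda).$$
By Lemma 1(b),
$$G_j=\frac{c_\gamma\,\lambda^{\gamma-j}\kappa_{j-\gamma}(y^2\lambda)}{2^{j-1}(j-1)!},\qquad N_j=\frac{c_\gamma\,y^{2j-2}\kappa_{\gamma-j+1}(y^2\lambda)}{2^{j-1}(j-1)!}. \tag{13}$$
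Letting $y\downarrow0$ in $G_k$ gives the formulas for $\psi$ and $F_k$.

It remains to prove density. The operator $A$ acts continuously on even Schwartz functions, so these embed continuously in $D_k$. The Gaussians $v_\tau=\tau^{-(1+b)/2}e^{-y^2/(4\tau)}$ solve $\partial_\tau v_\tau=-Av_\tau$. Hence $e^{-\varepsilon A}v_\tau=v_{\tau+\varepsilon}$. Their span is dense in $L^2(y^bdy)$, by uniqueness of the Laplace transform.

Suppose $f$ is orthogonal to all $v_\tau$ for $(\cdot,\cdot)_{k,1}$. Then $(1+A)^ke^{-\varepsilon A}f$ is orthogonal to all of them in $L^2(y^bdy)$, so $f=0$. Cutting off the Gaussians shows that even $C_c^\infty$ functions are dense in $D_k$.

Since $(1+t+\lambda)^k\le(1+t)^k(1+\lambda)^k$, their tensor products with $C_c^\infty(\mathbb R^n)$ span a core for $\mathbb L^{k/2}$. This proves density in $\mathcal X_k$. The inequality and its sharpness now follow from Theorem A(ii). ∎

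## 5. Proof of Theorem C

In this section, primes denote derivatives in $\lambda$. Fix $\theta\in(\omega,\pi/k)$ for a general string, or $\theta\in(\omega,\pi)$ for a power weight. We establish three properties.

* **(P1)** $\psi_*\in\mathcal A_\theta$, and $F_k(r,\cdot)$ and $N_1(r,\cdot)$ are bounded in $\mathcal A_\theta$ uniformly in $r$.
* **(P2)** As $r\downarrow a$, the functions $(F_k-1)/(1+\lambda)$, $(N_1-1)/(1+\lambda)$ and $\psi_*N_j$ $(2\le j\le k)$ tend to zero in $\mathcal A_\theta$.
* **(P3)** The maps $r\mapsto F_j$ $(j<k)$ and $r\mapsto\lambda F_j$ $(j\le k)$ are continuous from $(a,\ell)$ to $\mathcal A_\theta$.

Steps 1–3 treat general strings, for which $\theta<\pi/k\le\pi/2$.

### Step 1. Estimates in the sector

For $\lambda\in\Sigma_\theta$, write $p=\operatorname{Re}\lambda$. By Bernstein's theorem, a completely monotone function $f$ extends to the right half-plane and satisfies $|f(\lambda)|\le f(p)$.

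For fixed $\lambda$, the arguments of $(\lambda+t)^{-k}$, $t\ge0$, lie in an interval of length at most $k\theta<\pi$. Also $|\lambda+t|\le(p+t)/\cos\theta$. Hence
$$|h_k(\lambda)|\ge\cos(k\theta/2)\cos^k\theta\;h_k(p). \tag{14}$$
Since $\psi'=kh_{k+1}/h_k^2$ and $p\,h_{k+1}(p)\le h_k(p)$, it follows that
$$|\psi(\lambda)|\le C\psi(p),\qquad|\psi'(\lambda)|\le C\psi'(p),\qquad0\le p\psi'(p)\le k\psi(p). \tag{15}$$
In particular, $\psi(p)\le C(1+p)^k$ and $\int_0^1\psi'\le\psi(1)$. These bounds give $\psi_*\in\mathcal A_\theta$.

### Step 2. The extension multiplier has uniformly bounded variation

The main point is that
$$W:=-h_k^2\,\partial_\lambda F_k(r,\cdot)$$
is completely monotone. To see this, fix $\lambda>0$ and put
$$\alpha_i=\binom{k+i-1}{i}h_{k+i}(\lambda),\qquad q_i=\frac{G_{k+i}(r,\lambda)}{h_{k+i}(\lambda)}.$$
By Lemmas 1(b) and 3,
$$h_k(\lambda-\tau)=\sum_i\alpha_i\tau^i,\qquad G_k(r,\lambda-\tau)=\sum_i\alpha_iq_i\tau^i.$$
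Lemma 1(c) gives $G_{j+1}(r)/G_j(r)\ge h_{j+1}/h_j$ for $j\ge k$. Thus the sequence $q_i$ is nondecreasing. Consequently all coefficients of
$$W(\lambda-\tau)=\sum_{i>j}\alpha_i\alpha_j(i-j)(q_i-q_j)\,\tau^{i+j-1}$$
are nonnegative. As $\lambda$ was arbitrary, $W$ is completely monotone.

Let $f$ be either $F_k(r,\cdot)$ or $N_1(r,\cdot)$. By what we have just proved and by Lemma 1, $f$ is nonincreasing on $(0,\infty)$ with values in $[0,1]$. Using also (14), we get, uniformly in $r$,
$$|f(\lambda)|\le C,\qquad|f'(\lambda)|\le C|f'(p)|. \tag{16}$$
Integration along rays completes the proof of (P1).

Integrating (16) along the vertical segment from $p$ to $\lambda$ gives $|1-f(\lambda)|\le1-f(p)+Cp|f'(p)|$. For a function vanishing at infinity, the derivative term in $\|\cdot\|_\theta$ controls the supremum term. Hence, for every $T>1$,
$$\Big\|\frac{1-f}{1+\lambda}\Big\|_\theta\le C\int_0^\infty\Big(\frac{|f'(p)|}{1+p}+\frac{1-f(p)}{(1+p)^2}\Big)dp\le C\Big(1-f(T)+\frac1T\Big).$$
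As $r\downarrow a$, we have $f(T)\to1$. This proves the first two limits in (P2).

### Step 3. The intermediate multipliers

Fix $r_0\in(a,\ell)$, and put $I_j(r,p)=\int_{(-\infty,r]}G_j(\cdot,p)\,dm$.

*Small $p$.* Let $Z_j(p)$ denote either $G_j(r_0,p)$ or $I_j(r_0,p)$. In both cases $Z_j'=-jZ_{j+1}$, and $\psi Z_k$ is bounded. For $0<p<1$,
$$\psi(p)Z_j(p)+\int_p^1\psi'Z_j=\psi(1)Z_j(1)+j\int_p^1\psi Z_{j+1}.$$
Downward induction on $j$ gives
$$\psi Z_j\in L^\infty(0,1)\quad(j\le k),\qquad\psi'Z_j\in L^1(0,1)\quad(j<k). \tag{17}$$

*Large $p$.* Since there is no boundary mass, we can choose $r_1\in(a,r_0)$ with $m(r_1)<m(r_0)$. The Wronskian identity gives
$$\frac1{g(r_0,p)}\ge\partial_r\varphi(r_0,p)\ge p\,\varphi(r_1,p)\big(m(r_0)-m(r_1)\big).$$
The support of $dm$ accumulates at $a$, so the product in (K1) for $\varphi(r_1,\cdot)$ is infinite. Thus $g(r_0,p)$ decays faster than every power of $p$. So does each $G_j(r_0,p)$, because $(p/2)^{j-1}G_j(r_0,p)\le g(r_0,p/2)$.

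By (15), with the right sides evaluated at $(r,p)$,
$$|F_j'|\le C(\psi'G_j+\psi G_{j+1}),\qquad|(\lambda F_j)'|\le C(\psi G_j+p\psi G_{j+1}).$$
For $r\ge r_0$, the right sides are dominated by their values at $r_0$. The first is integrable on $(0,\infty)$ for $j<k$, and the second for $j\le k$. This follows from the rapid decay, (17) and $p\psi G_{k+1}\le1$.

By Lemma 1(b), the same derivative bounds hold for differences at two values of $r$, with the corresponding differences of the $G_j$ on the right. Dominated convergence proves (P3).

For $2\le j\le k$, (8) gives $N_j\le I_{j-1}$ and $N_{j+1}\le I_j$ on the positive axis. Therefore
$$|(\psi_*N_j)'|\le C(1+p)^{-k-1}\big(\psi'I_{j-1}+\psi I_{j-1}+\psi I_j\big).$$
The right side is integrable by (17) and $I_j\le p^{-j}$. It decreases to zero as $r\downarrow a$. This completes (P2).

### Step 4. Power weights

Take $\theta<\theta_1<\pi$. Cauchy's estimate gives the following criterion: if $f$ is holomorphic on $\Sigma_{\theta_1}$ and $|f|\le B\min\{|\lambda|^\delta,|\lambda|^{-\delta}\}$ there for some $\delta>0$, then $\|f\|_\theta\le C_\delta B$.

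On $\Sigma_{\theta_1}$, the function $\kappa_\alpha$ decays faster than every power at infinity. It satisfies $|\kappa_\alpha(\zeta)|\le C_\varepsilon|\zeta|^{\min(\alpha,0)-\varepsilon}$ for every $\varepsilon>0$. For $\alpha>0$ it also satisfies $|\kappa_\alpha(\zeta)-\kappa_\alpha(0)|\le C|\zeta|^\delta$ for small $\delta>0$.

Both $F_k$ and $N_1$ have the form $f(y^2\lambda)$, with $f=\kappa_\alpha/\kappa_\alpha(0)$ and $\alpha>0$. The criterion applies to $f-(1+\lambda)^{-1}$ and to $\psi_*$. Since the norm is dilation invariant, (P1) follows.

The bound $|f(y^2\lambda)-1|\le Cy^{2\delta}|\lambda|^\delta$ gives the first two limits in (P2). For $2\le j\le k$, (13) gives
$$|\psi N_j|\le C_\varepsilon\,y^{2\min(\gamma,j-1)-2\varepsilon}\,|\lambda|^{\min(k+1-j,\,s)-\varepsilon}.$$
Both exponents are positive for small $\varepsilon$, so the criterion gives the third limit.

Finally, $F_j=O(|\lambda|^{\min(k-j,\,s)-\varepsilon})$ at zero, and $F_j$ decays rapidly at infinity. Both estimates are locally uniform in $y>0$. Cauchy's estimate and dominated convergence give (P3).

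### Step 5. Applying the calculus

By (8) and analytic continuation, for $a<r<r'<\ell$,
$$F_j(r')=F_j(r)-(r'-r)\psi N_j(r)+\int_{(r,r']}(r'-\rho)\big(\lambda F_j(\rho)-F_{j-1}(\rho)\big)\,dm(\rho).$$
By (P3), the integral is a Bochner integral in $\mathcal A_\theta$. It follows that $\psi N_j(r)\in\mathcal A_\theta$, and that $F_j$ has right derivative $-\psi N_j$ in this norm.

Since $(1+\lambda)F_j\in\mathcal A_\theta$, the operator $F_j(r,L)$ maps into $\operatorname{Dom}L$, and $LF_j(r,L)=(\lambda F_j)(r,L)$. Multiply (8) by $\psi$, take the difference at $r'$ and $r$, and apply the calculus. This gives (4) and proves (i).

By (P2), $F_k(r,L)u\to u$ and $N_1(r,L)u\to u$ for $u\in\operatorname{Dom}L$. By (P1) and density, both limits hold for every $u\in Y$. Also
$$-(1+L)^{-k-1}\partial_rU_j(r)=(\psi_*N_j)(r,L)u. \tag{18}$$
Together with (P2), this proves (ii).

Suppose $-\partial_rU_1(r)\to v$. Passing to the limit in (18) with $j=1$ gives $(1+L)^{-k-1}v=\psi_*(L)u$. Thus $u\in\operatorname{Dom}\psi(L)$ and $\psi(L)u=v$.

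Conversely, suppose $\psi(L)u=v$. By (18) and the injectivity of the resolvent, $-\partial_rU_1(r)=N_1(r,L)v$, which tends to $v$. This proves (iii).

### Step 6. The angle cannot be increased

Let $k\ge2$ and $\pi/k<\omega_0<\pi$. For $c>0$, the function $\lambda^{-k}+c(1+\lambda)^{-k}$ vanishes at
$$\lambda=\big(c^{1/k}e^{i\pi/k}-1\big)^{-1}.$$
This point lies in $\Sigma_{\omega_0}$ when $c$ is large.

Take $\sigma=\delta_0+c\,\delta_1+\varepsilon\,dt$. By Theorem B, it defines a string satisfying $(T_k)$. This string has no boundary mass, because $\sigma$ is infinite. For small $\varepsilon>0$, Hurwitz's theorem gives a zero $\lambda_0\in\Sigma_{\omega_0}$ of $h_k$.

Let $Y=\mathbb C$ and $L=\lambda_0$. This operator is sectorial of angle less than $\omega_0$, but $\psi$ has a pole at its spectral value.

The variational Dirichlet problem itself is also unsolvable. Suppose $U\in D_k$ satisfies $\int(t+\lambda_0)^k\hat U\,\overline{\hat V}\,d\sigma=0$ for all $V\in D_k$ with zero trace. By (12), $\hat U=C(t+\lambda_0)^{-k}$ for some constant $C$. Hence $U(a+)=Ch_k(\lambda_0)=0$, and no nonzero boundary value is attained. ∎
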